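\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Alt}{\mathfrak{A}_5}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\BF}[2]{\langle #1,#2\rangle}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Inverse Period Formula\\
for the Quartic $K3$ Family with an $\mathfrak{S}_5$-Action}
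\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Hashimoto expressed the parameter of the pencil of
$\mathfrak{S}_5$-invariant quartic surfaces by theta constants of genus $2$.
We give a short proof of his theorem which can be checked by hand.
The transcendental lattice and the period map are read off from the real
loci of the quartics. The theta formula is reduced to finding three linear
polynomials, and these are determined by symmetry.
The proof also yields a shorter form of the formula.
\end{abstract}

\section{Introduction}
Put $s_k=x_1^k+\cdots+x_5^k$. This paper concerns the pencil of quartic surfaces
\begin{equation}\label{family}
 \X_\lambda:\quad s_1=t_0s_4+t_1s_2^2=0,\qquad \lambda=t_1/t_0\in\P^1 .
\end{equation}
Its smooth members are $K3$ surfaces, on which $\mathfrak{S}_5$ acts by
permuting the coordinates. Let $T$ be the $\Alt$-invariant part of the
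primitive second integral cohomology of a smooth member. The holomorphic
$2$-form $\omega_\lambda$ defines a point of
\[
 \Omega_T=\{\C\omega\in\P(T\otimes\C)\mid
 \BF{\omega}{\omega}=0,\ \BF{\omega}{\bar\omega}>0\},
\]
whose class in $\OO(T)\backslash\Omega_T$ is the period of $\X_\lambda$.

Hashimoto \cite{H} inverted the period map by means of theta constants.
He finds $T$ by classifying symplectic actions of $\mathfrak{S}_5$ with
Niemeier lattices, and he uses the Torelli theorem and Eichler orders to
describe the period map and $\OO(T)$. The formula itself comes from a quintic
relation among theta constants. That relation rests on canonical models of
Shimura curves and on machine computations at eight CM points, carried out in
Terasoma's appendix to \cite{H}. The proof below uses none of these tools and
no result of \cite{H}.

The pencil has been studied from other sides. Smith \cite{S} treats its
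Picard--Fuchs equation. Dardanelli and van Geemen \cite{DvG} computed by
machine the transcendental lattice of the fiber $\lambda=-1/2$.
For its projective geometry see \cite{CPS,D}.
We know of no other proof of the inverse period formula.

We now fix the notation of the statement. We shall prove that $T$ has a basis
$e_1,e_2,e_3$ with Gram matrix
\begin{equation}\label{gram}
 \begin{pmatrix}4&1&0\\1&4&0\\0&0&-20\end{pmatrix}.
\end{equation}
Each point of $\Omega_T$ then has a unique representative
\begin{equation}\label{omega}
 \omega=(p+5)e_1+(p-5)e_2-qe_3,\qquad p^2-2q^2=-15,
\end{equation}
and $z=p+q\sqrt2$ identifies $\Omega_T$ with $\C\smallsetminus\R$.
Let $\Omega_T^\circ$ be the component on which $z$ lies in the upper half-plane
$\HH$. In these coordinates Hashimoto's modular embedding into the Siegel
upper half-space is (see Subsection~\ref{quat})
\begin{equation}\label{iota}
 \iota:\Omega_T^\circ\longrightarrow\HH_2,\qquad
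 \iota(\omega)=\frac12\begin{pmatrix}p-q-1&q+2\\q+2&p+q-1\end{pmatrix}.
\end{equation}
For row vectors $m,n\in\{0,1\}^2$ put
\[
 \theta_{mn}(\tau)=\sum_{k\in\Z^2+m/2}
 \exp\bigl(\pi i\,(\tau[k]+k\cdot n)\bigr),\qquad \tau[k]=k\,\tau\,{}^tk .
\]
(Our characteristics are twice those of \cite{H}.) Let $X_1,\dots,X_5$ be the
pull-backs by $\iota$ of
$\theta_{0000}^4$, $\theta_{0001}^4$, $\theta_{0010}^4$, $\theta_{0011}^4$,
$\theta_{0100}^4$. Define meromorphic functions on $\Omega_T^\circ$ by
\begin{gather*}
 r_1=\frac{(X_2-X_3+2X_5)(2X_1-X_2+X_3-2X_4-2X_5)}
          {(X_2+X_3)(2X_1-X_2-X_3+2X_4)},\\
 r_2=\frac{(X_2+X_3)^2}{(2X_1-X_2-X_3+2X_4)^2},\qquad
 s=\frac{324r_2-389r_1^2+458r_1-325}{r_1(340r_1-20)}.
\end{gather*}

\begin{thmn}
The lattice $T$ is the transcendental lattice of a very general $\X_\lambda$,
and it has Gram matrix \eqref{gram}. The period map extends to an isomorphism
$\P^1\to\OO(T)\backslash\Omega_T$. If $\omega\in\Omega_T^\circ$ represents the
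period of $(t_0:t_1)\in\P^1$, then
\begin{equation}\label{main}
 \frac{t_1}{t_0}=-\frac15\left(\frac{s(\omega)-1}{s(\omega)+2}\right)^2-\frac14 .
\end{equation}
Moreover,
\begin{equation}\label{short}
 s=\iota^*\left(\frac{i\,\theta_{0001}\theta_{0010}}
 {\theta_{0000}^2-\theta_{0011}^2}\right).
\end{equation}
\end{thmn}

Everything here except \eqref{short} is due to Hashimoto.
Our proof has two ideas. The first is that all nodes in the pencil are real.
The real loci therefore supply vectors of $T$, and complex conjugation supplies
five reflections in the sides of a right-angled pentagon. The second is to
use forms of weight one in place of fourth powers of theta constants. Three such
forms are, up to a common factor, linear polynomials in $\sqrt{-20\lambda-5}$.
Their coefficients are forced by the positions of the singular fibers.

Several ingredients are borrowed. The search for singular points and the model
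of the fiber at infinity follow \cite{H}. The pentagon, the subgroup $\Gamma'$
below, and the fact that $\iota$ lands in a Humbert surface of discriminant $8$
also appear there. Computing intersections of vanishing cycles from real
pictures goes back to A'Campo and Gusein-Zade (see \cite{AGV}).
Theta constants for $\Q(\sqrt2)$ and the special relations among them are
classical \cite{Ham,Mu,Ru}; we derive the relations that we need.
Determining functions on a Shimura curve from their behavior at elliptic
points is in the spirit of \cite{E,LY}.

Section~\ref{facts} lists the standard facts that we use.
Section~\ref{real} constructs vectors of $T$, and Section~\ref{period}
determines $T$ and the period map. Section~\ref{embedding} describes the
modular embedding. Section~\ref{inverse} proves \eqref{main} and \eqref{short}.

\section{Standard facts on quartic surfaces and theta constants}\label{facts}
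Let $X=\{F=0\}\subset\P(V)$ be a smooth quartic surface with hyperplane class
$l$, and let $\omega$ be the residue $2$-form defined by $F$. We identify the
even lattice $H^2(X,\Z)$ with $H_2(X,\Z)$ and write $v^2=\BF vv$.

\medskip\noindent
\textbf{(F1) Residues} \cite[Ch.~6]{V}.
A subgroup of $\operatorname{SL}(V)$ fixing $F$ fixes $\omega$. As a
representation of it, $H^{1,1}_{\rm prim}(X)$ is the degree $4$ part of the
quotient of $\C[V]$ by the Jacobian ideal of $F$.

\medskip\noindent
\textbf{(F2) Nodes} \cite[Ch.~2, 3]{V}, \cite{A}.
Let $X$ degenerate to a nodal surface, with local equation
$y_1^2+y_2^2+y_3^2=t$ at each node. Each Milnor fiber retracts to a sphere.
The classes $\varepsilon_k$ of these vanishing spheres are mutually orthogonal,
$\varepsilon_k^2=-2$, and the monodromy is
$v\mapsto v+\sum_k\BF{v}{\varepsilon_k}\varepsilon_k$. There is a
diffeomorphism from $X$ to the minimal resolution of the nodal surface which
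preserves $l$ and carries the $\varepsilon_k$, up to sign, to the classes of
the exceptional curves.

\medskip\noindent
\textbf{(F3) Real loci.}
If $F$ is real, complex conjugation induces an isometry $\kappa$ of
$H^2(X,\Z)$ with $\kappa l=-l$ and $\kappa\omega=\bar\omega$. The form $\omega$
orients $X(\R)$. The class $[X(\R)]$ is fixed by $\kappa$, hence orthogonal to
$l$. It satisfies $[X(\R)]^2=-\chi(X(\R))$, because multiplication by $i$
identifies the tangent bundle of $X(\R)$ with its normal bundle, reversing the
orientation.

\medskip\noindent
\textbf{(F4) Theta constants} \cite{I}.
Put $\Theta_e(\tau)=\theta_{e,00}(2\tau)$ for $e\in(\Z/2\Z)^2$.
If $m\cdot n$ is even, then
\begin{align}
 \theta_{mn}^2&=\sum_e(-1)^{e\cdot n}\,\Theta_e\Theta_{e+m},\label{dup}\\
 \theta_{mn}(-\tau^{-1})&=(-1)^{m\cdot n/2}\sqrt{-\det\tau}\;\theta_{nm}(\tau),
 \label{inv}
\end{align}
with a square root independent of $m,n$. In genus $1$, the constants
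$\theta_{00},\theta_{01},\theta_{10}$ have no zeros and $\theta_{11}=0$.

\section{The real structure of the family}\label{real}
In this section we attach a vector of $T$ to each singular fiber.
Put $V=\{s_1=0\}\subset\C^5$.

\subsection{Singular fibers}
\begin{lem}\label{sing}
The curve $s_2=s_4=0$ in $\P(V)$ is smooth. Apart from the double quadric at
$\lambda_5=\infty$, the singular fibers are the following. The singular points
of each are real nodes and form one $\Alt$-orbit.
\[
\begin{array}{c|c|c|c|c}
 \nu&\lambda_\nu&\text{a node}&\text{number of nodes}&\text{index}\\ \hline
 1&-13/20&(1:1:1:1:-4)&5&0\\
 2&-1/2&(1:-1:0:0:0)&10&1\\
 3&-1/4&(1:1:-1:-1:0)&15&2\\
 4&-7/30&(2:2:2:-3:-3)&10&3
\end{array}
\]
The last column is the Morse index of the function $\lambda=-s_4/s_2^2$ on the
real points of $\P(V)$.
\end{lem}
\begin{proof}
At a singular point of the curve, or of a fiber with $\lambda\ne\infty$, the
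differentials $ds_1,ds_2,ds_4$ are dependent. The $x_j$ are then roots of one
cubic without quadratic term. So they take two values, or three values with sum
zero. With $s_1=0$ this leaves the four listed orbits, and $s_2\ne0$ on them.

At such a point the Hessian of $\lambda$ is a negative multiple of the form
$\sum_j(3x_j^2+\lambda_\nu s_2)v_j^2$ on the space
$\sum v_j=\sum x_jv_j=0$. Its coefficients are, in the four cases,
\begin{gather*}
 (-10,-10,-10,-10,35),\qquad(2,2,-1,-1,-1),\\
 (2,2,2,2,-1),\qquad(5,5,5,20,20).
\end{gather*}
It is diagonalized by vectors supported on blocks of equal coordinates of $x$,
together with $(3,3,-2,-2,-2)$ for $\nu=2$ and $(1,1,1,1,-4)$ for $\nu=3$.
It is nondegenerate, with $0,1,2,3$ positive squares.
\end{proof}

Indices $\nu$ are read modulo $5$. Let $I_\nu$ be the open arc of $\P^1(\R)$
from $\lambda_\nu$ to $\lambda_{\nu+1}$. By Morse theory, $\X_\lambda(\R)$
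consists of $5$ spheres over $I_1$, has Euler characteristic $10-20=-10$ over
$I_2$, and consists of $10$ spheres over $I_3$.

\subsection{Invariant cycles}
We identify all $H^2(\X_\lambda,\Z)$ with one lattice $\Lambda$ by parallel
transport in the closed upper half-plane minus the $\lambda_\nu$.
Thus $T=\Lambda^{\Alt}\cap l^\perp$, a primitive sublattice.

The $\Alt$-invariant quartics on $V$ are spanned by $s_4$ and $s_2^2$. The
degree $4$ part of the Jacobian ideal is a quotient of $V^*\otimes V$, so by
Schur's lemma its invariants are the multiples of the equation of $\X_\lambda$.
By (F1), $T$ has Hodge numbers $(1,1,1)$ and signature $(2,1)$.

\begin{prop}\label{cycles}
There are $\delta_1,\dots,\delta_5,\rho\in T$ with the following properties.
\begin{itemize}
\item[(i)] $\delta_1^2,\dots,\delta_5^2$ equal $-10,-20,-30,-20,-4$. Up to sign,
the monodromy around $\lambda_\nu$ acts on $T$ as the reflection in $\delta_\nu$.
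\item[(ii)] $\rho^2=10$, $\rho\perp\delta_2$, $\rho\perp\delta_3$,
$\delta_1=\rho+\delta_2$ and $\delta_4=\rho+\delta_3$.
\item[(iii)] $\delta_5-\delta_2\in2T$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\delta_1,\rho,\delta_4$ be the classes of the real loci over
$I_1,I_2,I_3$. By (F1) and (F3) they lie in $T$ and have squares $-10,10,-20$.
Put $\delta_2=\delta_1-\rho$ and $\delta_3=\delta_4-\rho$.

Let $\nu=2$ or $3$. Outside small balls around the nodes, the family is
differentiably trivial near $\lambda_\nu$, compatibly with conjugation. The
oriented real loci on the two sides of $\lambda_\nu$ agree there.
So $\delta_\nu$ is represented by a cycle in the Milnor fibers, that is,
$\delta_\nu=\sum m_k\varepsilon_k$. By $\Alt$-invariance all $|m_k|$ are equal.
Over $I_2$ the local equation in real Morse coordinates is
\[
 y_1^2+y_2^2-y_3^2=|\lambda-\lambda_\nu|,
\]
and the vanishing sphere is given by $y_1,y_2\in\R$, $y_3\in i\R$.
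Conjugation reverses its orientation and fixes $\rho$.
Hence $\rho\perp\varepsilon_k$, which proves (ii). It follows that
$\delta_2^2=-20$ and $\delta_3^2=-30$, so $|m_k|=1$.

Thus for each $\nu\le4$ the class $\delta_\nu$ is the sum of the suitably
oriented vanishing spheres, and $\Alt$ permutes these transitively. For $v\in T$
the number $\BF{v}{\varepsilon_k}$ is independent of $k$, so (F2) gives (i) for
$\nu\le4$.

Near infinity put $\lambda=-h^{-2}$ and add a coordinate $x_0$ of weight $2$.
The surfaces
\[
 s_1=0,\qquad s_2=hx_0,\qquad s_4=x_0^2
\]
are isomorphic to $\X_\lambda$ for $h\neq0$. For $h=0$ we get the double cover
of the quadric branched along the curve of Lemma~\ref{sing}. So this family is
smooth, and the monodromy around $\infty$ is the covering involution
$x_0\mapsto-x_0$. Its fixed space is spanned by the pull-backs $f',f''$ of the
two rulings, with $f'^2=f''^2=0$, $\BF{f'}{f''}=2$ and $f'+f''=l$.
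The group $\Alt$ has no subgroup of index $2$, so it preserves each ruling.
Hence $\delta_5=f'-f''$ lies in $T$ and satisfies (i). Also
$\delta_5\equiv l \bmod 2\Lambda$.

Finally, $\X_{\lambda_2}$ is defined by the fourth elementary symmetric
polynomial. On its minimal resolution, the divisor of $x_1\cdots x_5$ is twice
the sum of the ten lines $x_j=x_k=0$ plus three times the sum of the ten
exceptional curves. By (F2), $\delta_2\equiv l\bmod2\Lambda$. This proves (iii).
\end{proof}

\section{The transcendental lattice and the period map}\label{period}
In this section we prove the first two assertions of the Theorem.
Let $\mathcal D$ be the hyperbolic plane of negative lines in $T\otimes\R$.
Its isometry group is $\OO(T\otimes\R)/\pm1$. The map
$\omega\mapsto\{\operatorname{Re}\omega,\operatorname{Im}\omega\}^\perp$
identifies each component of $\Omega_T$ with $\mathcal D$.
Put $\xi_\nu=\R\delta_\nu\in\mathcal D$. The monodromy around $\lambda_\nu$ acts
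on $\mathcal D$ as the half-turn $g_\nu$ about $\xi_\nu$.

\begin{thm}\label{per}
\begin{itemize}
\item[(i)] $T$ has a basis $e_1,e_2,e_3$ with Gram matrix \eqref{gram}. Write
$[a,b,c]=a(e_1+e_2)+b(e_1-e_2)+ce_3$. For a suitable such basis and sign of
$\delta_5$, the vectors $\delta_1,\dots,\delta_5$ are
\[
 [1,0,1],\quad[0,0,1],\quad[0,5,3],\quad[1,5,3],\quad[1,1,1].
\]
\item[(ii)] The subgroup $\Gamma\subset\OO(T)/\pm1$ preserving the components of
$\Omega_T$ is generated by $g_1,\dots,g_5$, and $g_1g_2g_3g_4g_5=1$. Its
elliptic points form the orbits of the $\xi_\nu$ and have order $2$.
\item[(iii)] The period map extends to an isomorphism
$\P^1\to\OO(T)\backslash\Omega_T=\Gamma\backslash\Omega_T^\circ$ sending
$\lambda_\nu$ to the class of $\xi_\nu$. A very general fiber has transcendental
lattice $T$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\wp(\lambda)\in\mathcal D$ be the point given by $\omega_\lambda$, for
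$\lambda$ in the closed upper half-plane. After a quadratic base change at
$\lambda_\nu$, it continues to a single-valued holomorphic map from a punctured
disc to a disc. This map extends over the puncture, and its value there is fixed
by $g_\nu$. So $\wp$ extends continuously, with $\wp(\lambda_\nu)=\xi_\nu$, and
the period map is holomorphic on $\P^1$.

Let $\kappa_\nu\in\OO(T)$ be induced by conjugation over $I_\nu$. Since
$\kappa_\nu\omega_\lambda=\bar\omega_\lambda$ there, it exchanges the components
of $\Omega_T$. It acts on $\mathcal D$ as the reflection in a geodesic
$\ell_\nu$ containing $\wp(I_\nu)$. Conjugation carries a small upper
half-circle around $\lambda_\nu$ to the lower one, so
$\kappa_{\nu-1}\kappa_\nu=g_\nu$ on $\mathcal D$. Hence $\ell_{\nu-1}$ and
$\ell_\nu$ meet at $\xi_\nu$ at a right angle.

(i) Choose $\rho'\in T\otimes\R$ with square $6$, orthogonal to $\rho$ and
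$\delta_2$, and with $\BF{\rho'}{\delta_3}\ge0$. Put
\[
 [a,b,c]=a\rho+b\rho'+c\delta_2,\qquad\text{so that}\quad
 [a,b,c]^2=10a^2+6b^2-20c^2 .
\]
Since $\ell_5$ is perpendicular to $\ell_1$ at $\xi_1$, its normal vector lies
in the span of $\delta_1,\delta_2$ and is orthogonal to $\delta_1$. It is
therefore $2\rho+\delta_2$. In the same way the normal vector of $\ell_4$ is
$3\rho+\delta_3$. These two vectors are orthogonal, so
$\BF{\delta_2}{\delta_3}=-60$. Together with $\delta_3^2=-30$ this gives
$\delta_3=[0,5,3]$. The vector $\delta_5$ is orthogonal to both normal vectors
and has square $-4$. So we may take $\delta_5=[1,1,1]$.

By Proposition~\ref{cycles}(iii), $T$ contains
\[
 e_1=\tfrac12(\delta_5-\delta_2)=[\tfrac12,\tfrac12,0],\qquad
 e_2=\rho-e_1,\qquad e_3=\delta_2 .
\]
They span a lattice $T'$ with Gram matrix \eqref{gram}, of determinant $-300$.
If $T\ne T'$, then $T/T'\subset T'^\vee/T'$ contains an element of order $2$ or
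$5$. The only element of order $2$ is $e_3/2$, whose square is odd. Those of
order $5$ are the $(a\rho+ce_3)/5$ with $(a,c)\not\equiv(0,0)\bmod5$, and their
squares $2(a^2-2c^2)/5$ are not integers. Hence $T=T'$.

(ii) In the Klein coordinates $(a/c,b/c)$, the five geodesics bound the convex
pentagon $\Pi$ with vertices
\[
 (1,0),\quad(0,0),\quad(0,\tfrac53),\quad(\tfrac13,\tfrac53),\quad(1,1).
\]
Its angles are right angles. By Poincar\'e's polygon theorem, $\Pi$ is a
fundamental domain for the reflection group
$W=\langle\kappa_1,\dots,\kappa_5\rangle$. Assertion (ii) follows once we show
that $W=\OO(T)/\pm1$.

Let $g\in\OO(T)$. Modifying $g$ by $W$ and by a sign, we may assume that
$g\delta_1=[a,b,c]$ lies over $\Pi$ and that $c>0$. The concave function
$20-10(a/c)^2-6(b/c)^2$ is at least $20/9$ at the vertices of $\Pi$. So
$10/c^2\ge20/9$, and $c$ is $1$ or $2$. The integers $2a,2b$ then satisfy
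$5(2a)^2+3(2b)^2=20$ or $140$. The only solution with $a\ge0$ is $a=1$, $b=0$.
So $g$ fixes $\delta_1$. Its orthogonal complement in $T$ has the orthogonal
basis $[2,0,1]$, $[0,1,0]$, with squares $20$ and $6$. The isometry $g$ can only
change the signs of these two vectors. Hence $g\in\langle\kappa_5,\kappa_1\rangle$
modulo $\pm1$.

(iii) The path $\wp(I_\nu)$ runs inside $\ell_\nu$ from $\xi_\nu$ to
$\xi_{\nu+1}$. So $\wp(\P^1(\R))$ and $\partial\Pi$ have the same winding number
around each point off the five geodesics. By the argument principle, such a
point has one preimage in the upper half-plane if it lies in $\Pi$, and none
otherwise. As $\wp$ is open, it maps the upper half-plane into $\Pi$. Its
continuation across $I_1$ maps the lower half-plane into $\kappa_1\Pi$.
Since $\Pi\cup\kappa_1\Pi$ is a fundamental domain for $\Gamma$, the period map
has degree one. The two points of $\Omega_T$ over $\xi_\nu$ are exchanged by
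$\kappa_\nu$, so the choice of component does not matter. Finally, a very
general point of $\Omega_T$ is orthogonal to no nonzero vector of $T$.
\end{proof}

Two bases with Gram matrix \eqref{gram} differ by an element of $\OO(T)$.
So it suffices to prove the Theorem for the basis just constructed.

\section{The modular embedding}\label{embedding}
In this section we write half-turns in $\Gamma$ as short words in elementary
transformations. Put
\[
 R=\begin{pmatrix}-1&1\\1&1\end{pmatrix},\qquad R^2=2,\qquad
 \mathcal H=\HH_2\cap\C[R].
\]
A prime denotes the substitution $R\mapsto-R$ or $\sqrt2\mapsto-\sqrt2$. For
$\omega$ as in \eqref{omega}, the matrix $Z=p+qR$ has eigenvalues $z$ and
$z'=-15/z$. We identify $\mathcal D=\Omega_T^\circ=\HH$ with a curve in
$\mathcal H$ by $\zeta=(Z-1)/2$. Then \eqref{iota} reads
\begin{equation}\label{shift}
 \iota(\omega)=\zeta+\begin{pmatrix}0&1\\1&0\end{pmatrix}.
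\end{equation}

\subsection{Comparison with the quaternionic definition}\label{quat}
This subsection serves only to identify \eqref{iota} with the map in \cite{H}.
The quaternion algebra $\mathbb B$ used there has generators $\qj,\qk$ with
$\qj^2=2$, $\qk^2=-15$, $\qj\qk=-\qk\qj$. The lattice $T$ is embedded by
$e_1=\qk\qj+3\qj$, $e_2=\qk\qj-3\qj$, $e_3=4\qk$, and the symplectic basis
chosen in \cite[\S5]{H} is
\[
 \alpha_1=1,\quad\alpha_2=1+\qj,\quad
 \beta_1=\tfrac{\qk-1}2\alpha_1+\alpha_2,\quad
 \beta_2=\tfrac{\qk-1}2\alpha_2+\alpha_1 .
\]
Let $v$ be the real pure quaternion orthogonal to $\omega$, with square $-1$ and
$\omega v=i\omega$. Left multiplication by $v$ is a complex structure on
$\mathbb B\otimes\R$. The image of $\omega$ is the period matrix $\tau$, defined
by $\beta_m=\sum_n\tau_{mn}\alpha_n$ in this structure.

The map $x\mapsto\omega x$ is a complex linear embedding of $\mathbb B\otimes\R$
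in $\mathbb B\otimes\C$. From $\omega=2(p\,\qk\qj+15\qj-2q\qk)$ one gets
$\omega\qk=\omega(p+q\qj)$. Since $\qj\alpha_m=\sum_nR_{mn}\alpha_n$, the matrix
$\tau$ is \eqref{shift}.

\begin{rem}
The relation between $\tau$ and the complex structure is misprinted in
Lemma~6.1 of the arXiv version of \cite{H}, where $\beta_m$ and $v\alpha_m$ are
interchanged. The convention above is the one used in the computations there.
Formula \eqref{iota} reproduces the eight period matrices of Terasoma's appendix
($\tau_6$ and $\tau_7$ after the substitution $\tau\mapsto P\tau\,{}^tP$ defined
in that appendix).
\end{rem}

\subsection{Half-turns}
Put $\hat g_\nu=g_5g_\nu g_5$. Squaring $g_3=g_2g_1g_5g_4$ gives
\begin{equation}\label{rel}
 g_2\,g_1\,\hat g_4\,\hat g_2\,\hat g_1\,g_4=1 .
\end{equation}
For $\gamma\in\Z[R]$ consider the following transformations of $\mathcal H$:
\[
 \sigma(\zeta)=\zeta',\quad E(\zeta)=(R-1)^2\zeta,\quad
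 U_\gamma(\zeta)=\zeta+\gamma,\quad L_\gamma(\zeta)=\zeta(\gamma\zeta+1)^{-1}.
\]

\begin{lem}\label{words}
On the curve $\HH\subset\mathcal H$, five of the half-turns are given by the
following words. Each satisfies $g^*(dz/z)=-J_g^{-1}\,dz/z$.
\[
\begin{array}{c|c|c|c}
 g&\text{center}&\text{word}&J_g\\ \hline
 g_1&[1,0,1]&U_{1-R}\,E\,\sigma&1\\
 g_2&[0,0,1]&\sigma&1\\
 g_4&[1,5,3]&U_{-2R}\,L_R\,U_{-2R}\,\sigma&\det(R\zeta'-3)\\
 \hat g_4&[9,5,7]&U_{4-4R}\,L_R\,U_{-4-4R}\,\sigma&\det(R\zeta'-7-4R)\\
 \hat g_1&[4,5,4]&U_{1-2R}\,L_2\,U_{-2-2R}\,\sigma&-\det(2\zeta'-3-4R)
\end{array}
\]
\end{lem}
\begin{proof}
The last two centers come from $g_5v=-v-\frac12\BF{v}{\delta_5}\delta_5$.
For a center $v=[a,b,c]$ put $\mu=a+c\sqrt2$, $M=a+cR$ and $N=-v^2/10$.
Since $\omega=[p,5,-q]$, we have $\BF{\omega}{v}=5(\mu z+6b-15\mu'/z)$.
The half-turn is the involution fixing the two zeros of this function, namely
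\[
 z\longmapsto\frac{15\mu'-3bz}{\mu z+3b}.
\]
For $b=0$ this is $-\mu'z'/\mu$, and $dz/z$ changes sign. For $b=5$ it is
$\mu'-N/(z'-\mu)$, and $dz/z$ is multiplied by
\[
 \frac{N}{(z-\mu')(z'-\mu)}=\frac{N}{\det(Z'-M)} .
\]
As $N=2,2,1$ in the last three rows and $\det R=-2$, this gives the column $J_g$.

The half-turn is defined over $\Q$ in the coordinates $p,q$, so we may replace
$\sqrt2$ by $R$. For $b=0$ we get $Z\mapsto-M'M^{-1}Z'$, which gives the first
two words. For $b=5$ we get
\[
 \zeta\longmapsto\tfrac12(M'-1)-\tfrac N2\,(2\zeta'+1-M)^{-1}.
\]
Comparing with $L_R(\zeta)=\frac12R-(2\zeta+R)^{-1}$ and
$L_2(\zeta)=\frac12-\frac12(2\zeta+1)^{-1}$ gives the other three.
\end{proof}

\section{Automorphic forms and the inverse period map}\label{inverse}
\subsection{Theta constants on $\mathcal H$}
From now on, theta constants of genus $2$ are evaluated at $\zeta\in\mathcal H$.
The translation in \eqref{shift} fixes the four $\theta_{00**}$ and turns
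$\theta_{0100}$ into $\theta_{0110}$. So
\[
 (X_1,\dots,X_5)=(\theta_{0000}^4,\theta_{0001}^4,\theta_{0010}^4,
 \theta_{0011}^4,\theta_{0110}^4).
\]
We work with the following four forms of weight one:
\[
 A=\theta_{0001}\theta_{0010},\quad B=\theta_{0100}\theta_{1000},\quad
 C=-i\,\theta_{0110}\theta_{1001},\quad D=\theta_{0000}^2-\theta_{0011}^2 .
\]

\begin{lem}\label{ident}
On $\mathcal H$ we have $B^2+C^2=D^2$ and
\begin{gather}
 (X_2+X_3)^2=4(A^2+B^2)(A^2+C^2),\label{plus}\\
 (X_2-X_3)^2=4(A^2D^2+B^2C^2),\label{minus}\\
 r_1=\frac{D^2}{A^2+D^2},\qquad
 r_2=\frac{A^4+A^2D^2+B^2C^2}{(A^2+D^2)^2}.\label{rr}
\end{gather}
\end{lem}
\begin{proof}
Put $(w_0,w_1,w_2,w_3)=(\theta_{0000},\theta_{0011},\theta_{1100},\theta_{1111})$
and $y_j=w_j^2$. We have $2\zeta[k]=\zeta[kR]$ and $kR=(k_2-k_1,k_1+k_2)$.
Summing over $kR$ in place of $k$ gives
\[
 \Theta_{00},\Theta_{11}=\tfrac12(w_0\pm w_1),\qquad
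 \Theta_{10},\Theta_{01}=\tfrac12(w_2\pm w_3).
\]
Now \eqref{dup} yields $y_0=y_1+y_2+y_3$ and
\begin{gather*}
 \theta_{0001}^2,\theta_{0010}^2=w_0w_1\pm w_2w_3,\qquad
 \theta_{1000}^2,\theta_{0100}^2=w_0w_2\pm w_1w_3,\\
 \theta_{1001}^2,\theta_{0110}^2=w_1w_2\pm w_0w_3 .
\end{gather*}
Hence $A^2=y_0y_1-y_2y_3$, $B^2=y_0y_2-y_1y_3$ and $C^2=y_0y_3-y_1y_2$.
With $D_j=y_0-y_j$, so that $D_1=D$, we obtain
\[
 B^2+C^2=D_1^2,\qquad A^2+C^2=D_2^2,\qquad A^2+B^2=D_3^2,
\]
and
\begin{align*}
 X_2+X_3&=2(y_0y_1+y_2y_3)=2D_2D_3,\\
 X_2-X_3+2X_5&=2(y_0y_3+y_1y_2)=2D_1D_2 .
\end{align*}
Since $y_0+y_1=D_2+D_3$, it follows that
\begin{align*}
 2X_1-X_2+X_3-2X_4-2X_5&=2D_1(D_2+D_3)-2D_1D_2=2D_1D_3,\\
 2X_1-X_2-X_3+2X_4&=D_1^2+D_2^2+D_3^2=2(A^2+D^2).
\end{align*}
These identities and $X_2X_3=A^4$ give the assertions.
\end{proof}

\begin{lem}\label{trans}
Put $\Phi=(A,B,C,D)$ and $\psi=\theta_{0001}^2/\theta_{0010}^2$.
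They transform as follows.
\[
\begin{array}{c|c|c}
 g&\Phi\circ g&\psi\circ g\\ \hline
 \sigma&(A,B,C,D)&1/\psi\\
 E&(A,B,-C,D)&1/\psi\\
 U_1&(A,-C,B,-D)&1/\psi\\
 U_R&(A,B,C,-D)&1/\psi\\
 L_R&\det(R\zeta+1)\,(A,B,C,D)&-\psi\\
 L_2&\det(2\zeta+1)\,(-A,B,-C,D)&\psi
\end{array}
\]
\end{lem}
\begin{proof}
In the theta series, $\sigma$ and $E$ replace $\zeta[k]$ by $\zeta[(-k_2,k_1)]$
and $\zeta[(k_2-2k_1,k_1)]$. The map $U_\gamma$ multiplies each term by
$\exp(\pi i\gamma[k])$. With $\varpi=e^{\pi i/4}$ this gives
\[
\begin{array}{c|cccccccc}
 &\theta_{0000}&\theta_{0011}&\theta_{0001}&\theta_{0010}
 &\theta_{0100}&\theta_{1000}&\theta_{0110}&\theta_{1001}\\ \hline
 \sigma&\theta_{0000}&\theta_{0011}&\theta_{0010}&\theta_{0001}
 &\theta_{1000}&\theta_{0100}&\theta_{1001}&\theta_{0110}\\
 E&\theta_{0000}&\theta_{0011}&\theta_{0010}&\theta_{0001}
 &\theta_{1000}&\theta_{0100}&\theta_{1001}&-\theta_{0110}\\
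 U_1&\theta_{0011}&\theta_{0000}&\theta_{0010}&\theta_{0001}
 &\varpi\theta_{0110}&\varpi\theta_{1001}&\varpi\theta_{0100}&\varpi\theta_{1000}\\
 U_R&\theta_{0011}&\theta_{0000}&\theta_{0010}&\theta_{0001}
 &\varpi\theta_{0100}&\bar\varpi\theta_{1000}&\varpi\theta_{0110}&\bar\varpi\theta_{1001}
\end{array}
\]
and hence the first four rows. For the last two, write
$L_\gamma=SU_{-\gamma}S$ with $S(\zeta)=-\zeta^{-1}$. By \eqref{inv},
\[
 \Phi\circ S=-\det\zeta\cdot(B,A,C,D_2),\qquad
 \psi\circ S=\theta_{0100}^2/\theta_{1000}^2 .
\]
The map $U_R$ sends $y_0,y_2$ to $y_1,-y_3$. So it fixes $D_2$, as well as
$A,B,C$, and it changes the sign of $\psi\circ S$. The map $U_2$ fixes $A$,
$D_2$ and $\psi\circ S$, and changes the signs of $B$ and $C$. It remains to
apply $S$ again and to use
$\det\zeta\cdot\det(-\zeta^{-1}-\gamma)=\det(\gamma\zeta+1)$.
\end{proof}

\subsection{Three linear polynomials}
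We now restrict to the curve $\HH$. At $\xi_2$ the matrix $\zeta$ is scalar, so
$\theta_{0001}$ and $\theta_{0010}$ do not vanish there. Thus $\psi$ restricts to
a nonzero meromorphic function.

\begin{lem}\label{auto}
Let $g$ be $g_\nu$ or $\hat g_\nu$. Then
\[
\begin{array}{c|c|c|c}
 \nu&g^*(\Phi\,dz/z)&\psi\circ g&\text{at the center of }g\\ \hline
 1&-(A,C,B,D)\,dz/z&\psi&B=C\\
 2&-(A,B,C,D)\,dz/z&1/\psi&X_2=X_3\\
 4&-(A,B,C,D)\,dz/z&-1/\psi&X_2=-X_3
\end{array}
\]
Moreover, $C=0$ and $B\ne0$ at $\xi_5$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{trans} to the words of Lemma~\ref{words}, noting that $U_{2R}$
and $U_4$ act trivially on $\Phi$ and $\psi$. We get $\Phi\circ g=J_g\Phi$ for
$g_2,g_4,\hat g_4$, and $\Phi\circ g=J_g\cdot(A,C,B,D)$ for $g_1,\hat g_1$.
We also get the stated $\psi\circ g$. This proves the two middle columns except
for $\hat g_2$. The three substitutions in these columns are commuting
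involutions, so \eqref{rel} shows that $\hat g_2$ acts as $g_2$ does. The last
column follows, because $g$ has derivative $-1$ at its center and
$\psi^2=X_2/X_3$.

At $\xi_5$ we have $p+2q+3=0$, that is, $\zeta_{12}+\zeta_{22}=-2$. Hence
\[
 \zeta[k]=(\zeta_{11}-\zeta_{22})k_1^2+\zeta_{22}(k_2-k_1)^2-4k_1k_2 .
\]
If one of $k_1,k_2$ is an integer, the last term is even. The series then splits
into two series of genus $1$, with moduli $\zeta_{11}-\zeta_{22}$ and
$\zeta_{22}$:
\[
 \theta_{0100}=\theta_{00}\theta_{10}\ne0,\qquad
 \theta_{1000}=\theta_{10}\theta_{10}\ne0,\qquad
 \theta_{1001}=\theta_{11}\theta_{11}=0 .\qedhere
\]
\end{proof}

By Theorem~\ref{per}, $\lambda$ is a $\Gamma$-invariant meromorphic function on
$\HH$. It is ramified exactly at the points over the $\lambda_\nu$, with index
$2$. All zeros and poles of $\lambda+\frac14$ are double, so there is a
meromorphic function $u$ on $\HH$ with
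\begin{equation}\label{u}
 \lambda=-\frac{u^2}{20}-\frac14 .
\end{equation}
The values of $u^2$ at $\xi_1,\dots,\xi_5$ are $8,\,5,\,0,\,-\frac13,\,\infty$.

\begin{prop}\label{key}
For a suitable sign of $u$,
\[
 \frac{A^2}{D^2}=-\frac{4(u+1)^2}{(u-2)^2},\qquad
 \frac{BC}{D^2}=\frac{2(3-u)}{(u-2)^2}.
\]
\end{prop}
\begin{proof}
Each element of $\Gamma$ sends $u$ to $\pm u$. The behavior at the centers shows
that $g_1,g_2,g_4$ fix $u$, while $g_5$ changes its sign. These four elements
generate $\Gamma$. So the stabilizer $\Gamma'$ of $u$ is generated by the six
half-turns of Lemma~\ref{auto}, and $u$ identifies $\Gamma'\backslash\HH$ with
$\P^1$. At the centers of $g_\nu$ and $\hat g_\nu$ it takes opposite values.

The form
\[
 \eta=\frac{du}{\sqrt{(u^2-8)(u^2-5)(3u^2+1)}}
\]
is single-valued and holomorphic on $\HH$. Its only zeros are simple zeros at
the poles of $u$. Each of the six half-turns preserves $\eta^2$, and $\eta$ does
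not vanish at its center, so it sends $\eta$ to $-\eta$. Put
\[
 (\sA,\sB,\sC,\sD)=(A,B,C,D)\,\frac{dz}{z\,\eta}.
\]
By Lemma~\ref{auto}, the functions $\sA$, $\sD$ and $\sB+\sC$ are
$\Gamma'$-invariant. They are holomorphic except for at most simple poles at the
poles of $u$. Hence they are polynomials in $u$ of degree at most one.
We determine them in four steps.

\smallskip\noindent\emph{At $u=\infty$.}
Here $C=0$ and $D=\pm B\ne0$. After scaling $\eta$ we have
$\sB+\sC=u+m$ and $\pm\sD=u+n$ with constants $m,n$.

\smallskip\noindent\emph{At $u^2=8$.}
The polynomial $(\sB-\sC)^2=2\sD^2-(\sB+\sC)^2$ is monic of degree $2$, and it
vanishes at both points. So $2(u+n)^2-(u+m)^2=u^2-8$, which means $m=2n$ and
$n=\pm2$. We choose the sign of $u$ so that $n=-2$. Then
\[
 \sD^2=(u-2)^2,\quad \sB+\sC=u-4,\quad(\sB-\sC)^2=u^2-8,\quad\sB\sC=2(3-u).
\]

\smallskip\noindent\emph{At $u^2=5$.}
Write $\sA=2i\,h(u)$. At both points $X_2=X_3$, so \eqref{minus} gives
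$h^2(u-2)^2=(3-u)^2$. Since $3-u=(u+1)(u-2)$ there, we get $h^2=(u+1)^2$ at
$u=\pm\sqrt5$. Up to sign, the polynomial $h$ is therefore $u+1$ or
$(u+5)/\sqrt5$.

\smallskip\noindent\emph{At $u^2=-\frac13$.}
Here $u^2-8=(5u)^2$, so $\sB$ and $\sC$ lie in $\Q(\sqrt{-3})$. Since
$X_2=-X_3$, \eqref{plus} shows that $2h$ equals $\pm\sB$ or $\pm\sC$. This
excludes $(u+5)/\sqrt5$. Hence $\sA^2=-4(u+1)^2$.
\end{proof}

\subsection{Proof of the formula}
Put $x=2(u+1)/(2-u)$, so that $u/2=(x-1)/(x+2)$. In view of \eqref{u}, formula
\eqref{main} follows once we show that $s=x$. Proposition~\ref{key} says that
\[
 A^2/D^2=-x^2,\qquad BC/D^2=(x+2)(x+8)/18 .
\]
In particular $A^2+D^2$ and $X_2+X_3$ do not vanish identically on $\HH$.
By \eqref{rr}, we have $1/r_1=1-x^2$ and
\begin{align*}
 \frac{324\,r_2}{r_1^2}&=324(x^4-x^2)+(x+2)^2(x+8)^2\\
 &=(325x^4-192x^2+256)+x\,(20x^2+320)\\
 &=\Bigl(389-\frac{458}{r_1}+\frac{325}{r_1^2}\Bigr)
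   +x\Bigl(340-\frac{20}{r_1}\Bigr).
\end{align*}
Solving for $x$ gives $x=s$. Thus \eqref{main} is an identity of holomorphic maps
$\Omega_T^\circ\to\P^1$, and it holds at every point.

We have also shown that $s=\pm iA/D$. To find the sign, evaluate at $\xi_2$.
There $u=\pm\sqrt5$, and $s<0$ in both cases. The matrix $\zeta$ is the scalar
$w=(-1+\sqrt{-15})/2$, and $e^{\pi iw}=-ie^{-\pi\sqrt{15}/2}$. Hence
$\theta_{00}(w)=a-ib$ and $\theta_{01}(w)=a+ib$ with $a>b>0$. Then
$A=(a^2+b^2)^2$ and $D=-8iab(a^2-b^2)$, so $iA/D<0$. This proves \eqref{short}
and completes the proof of the Theorem. \qed

\begin{thebibliography}{99}
\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko,
\emph{Singularities of Differentiable Maps, Vol.~II}, Birkh\"auser, 1988.
\bibitem{A} M.~F.~Atiyah, On analytic surfaces with double points,
Proc. Roy. Soc. London Ser.~A 247 (1958).
\bibitem{CPS} I.~Cheltsov, V.~Przyjalkowski and C.~Shramov,
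Quartic double solids with icosahedral symmetry, arXiv:1508.07282.
\bibitem{DvG} E.~Dardanelli and B.~van Geemen,
Hessians and the moduli space of cubic surfaces, arXiv:math/0409322.
\bibitem{D} I.~Dolgachev, Quartic surfaces with icosahedral symmetry,
Adv. Geom. 18 (2018), 119--132.
\bibitem{E} N.~D.~Elkies, Shimura curve computations, in
\emph{Algorithmic Number Theory (ANTS-III)}, Lecture Notes in Comput. Sci. 1423,
Springer, 1998.
\bibitem{Ham} W.~F.~Hammond, The modular groups of Hilbert and Siegel,
Amer. J. Math. 88 (1966); Special theta relations, in
\emph{Number Theory: New York Seminar 1991--1995}, Springer, 1996.
\bibitem{H} K.~Hashimoto, Period map of a certain $K3$ family with an
$\mathfrak{S}_5$-action, with an appendix by T.~Terasoma,
J. Reine Angew. Math. 652 (2011); arXiv:0904.0072.
\bibitem{I} J.~Igusa, \emph{Theta Functions}, Springer, 1972.
\bibitem{LY} Y.-H.~Lin and Y.~Yang,
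Quaternionic loci in Siegel's modular threefold, arXiv:1807.00466.
\bibitem{Mu} R.~M\"uller, Hilbertsche Modulformen und Modulfunktionen zu
$\Q(\sqrt8)$, Math. Ann. 266 (1983).
\bibitem{Ru} B.~Runge, Endomorphism rings of abelian surfaces and projective
models of their moduli spaces, Tohoku Math. J. 51 (1999).
\bibitem{S} J.~P.~Smith, \emph{Picard--Fuchs Differential Equations for Families
of K3 Surfaces}, thesis, University of Warwick, 2006; arXiv:0705.3658.
\bibitem{V} C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II},
Cambridge University Press, 2003.
\end{thebibliography}
\end{document}
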